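\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\ran}{ran}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\SI}{\mathfrak S}
\newcommand{\one}{\mathbf 1}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\Large\bf Canonical systems of infinite dimension\\[1mm] and a distance formula in Schatten classes}
\\[5mm]
{\small
\textbf{Abstract:}
We consider canonical systems $y'=zJHy$ whose Hamiltonian takes values in the nonnegative operators
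on a Hilbert space. Assuming neither regularity nor commutativity, we answer the question:
\begin{quote}
How dense are the eigenvalues of such a system?
\end{quote}
For every finite order larger than $1$, convergence class and type of the spectrum are determined by an explicit trace
integral, with constants independent of the dimension. For $2\times2$ systems this is due to Romanov and Woracek.
We also find the optimal growth condition on this integral which forces the spectrum to be discrete.

The proofs rest on the answer to a question about arbitrary operators:
\begin{quote}
What is the distance to a nest algebra in the Schatten norm $\|\cdot\|_p$?
\end{quote}
For all $0<p<\infty$ it is equivalent to an alternating sum over the corners of the operator, with absolute constants
for $p\geq1$. The formula joins Woerdeman's minimal rank formula $(p=0)$ to Arveson's distance formula $(p=\infty)$.
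}
\end{flushleft}

\section{Introduction}

Let $\E$ be a separable complex Hilbert space of finite or infinite dimension, and let $-\infty<a<b\leq\infty$.
This paper is about the canonical system
\[
y'(t)=zJH(t)y(t),\quad t\in[a,b),\qquad
J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix},\quad
H=\begin{pmatrix}h_1&h_3\\ h_3^*&h_2\end{pmatrix},
\]
for functions $y=(y_1,y_2)$ with values in $\E\oplus\E$. The standing assumptions are:
\begin{itemize}
\item[$\triangleright$] $H$ is weakly measurable, $H(t)\geq0$, and $\int_a^c\|H(t)\|\,dt<\infty$ for all $c<b$;
\item[$\triangleright$] $\int_a^b(h_1(t)x,x)\,dt<\infty$ for all $x\in\E$.
\end{itemize}
The second one is the operator form of the normalisation used in \cite{RW}.

Let $A_H$ be the closure in $L^2(H)$ of the linear relation formed by all pairs $(y,f)$ such that $y'=JHf$, $y_1(a)=0$,
and $f$ and $y_2$ vanish near $b$. For $\dim\E=1$ its operator part is the usual model operator.
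The inverse $B_H:=A_H^{-1}$ is a densely defined symmetric operator, see Section~2.
We say that $A_H$ \emph{has discrete spectrum} if $B_H$ is compact. In this case $A_H$ is selfadjoint.
The convention loses nothing: every selfadjoint extension of $A_H$ is injective, so if one of them has compact resolvent,
then $B_H$ is compact. We denote the eigenvalues by $\lambda_n$, repeated according to multiplicity, and set
$n_H(r):=\#\{n:|\lambda_n|<r\}$.

For $\dim\E=1$ the density of the spectrum is well understood. Romanov and Woracek \cite{RW} characterised discreteness,
as well as convergence class and type for orders larger than $1$. Another proof of the discreteness criterion is in \cite{RS}.
Langer, Reiffenstein and Woracek \cite{LRW} treated sparse spectrum, and \cite{ReW} is a survey.
The method of \cite{RW}, which comes from \cite{AJPR}, cuts the interval at the points where $\int_t^bh_1$ is halved.
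An operator function has no such points, since it decays at different speeds in different directions and these directions move.
Boundedness of Hardy operators with degenerate kernels or matrix weights is studied in \cite{Ry,HM}.
For time-invariant linear systems of finite dimension, Schatten type norms of even order are computed from Lyapunov equations
in \cite{VP}. We know of no earlier criterion for the eigenvalue distribution which is independent of the dimension.

\subsubsection*{Summability properties}

Set
\[
M(t):=\int_a^th_2(s)\,ds,\qquad N(t):=\int_t^bh_1(s)\,ds,\qquad
\omega(t):=\big(M(t)^{\frac12}N(t)M(t)^{\frac12}\big)^{\frac12}.
\]
These are bounded operators on $\E$. Define a positive Borel measure $\nu$ on $(0,\infty)$ by
\begin{equation}\label{nu}
\int\Phi\,d\nu:=\int_a^b\tr\Big[h_1^{\frac12}M^{\frac12}\,\frac{\Phi(\omega)}{\omega^2}\,M^{\frac12}h_1^{\frac12}\Big](t)\,dt,
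\qquad \Phi\geq0 .
\end{equation}
Here $\Phi(\omega)/\omega^2$ is taken to be $0$ on $\ker\omega$, and unbounded functions are handled by monotone convergence.
The counterpart of $n_H$ is $m_H(r):=\nu(1/r,\infty)$.

\begin{theorem}\label{T1}
Let $1<p<\infty$, and set
\[
I_p:=\int s^p\,d\nu(s)=\int_a^b\tr\big[h_1^{\frac12}M^{\frac12}\omega^{p-2}M^{\frac12}h_1^{\frac12}\big](t)\,dt .
\]
Then $A_H$ has discrete spectrum with $\sum_n|\lambda_n|^{-p}<\infty$ if and only if $I_p<\infty$. In this case
\[
c\,I_p^{\frac1p}\leq\Big(\sum_n|\lambda_n|^{-p}\Big)^{\frac1p}\leq C\frac{p^2}{p-1}\,I_p^{\frac1p}
\]
with absolute constants $c,C>0$.
\end{theorem}

\subsubsection*{Growth functions and limit superior properties}

By a growth function of order $\rho$ we mean an increasing $C^1$-function $g\colon[0,\infty)\to(0,\infty)$ with
$rg'(r)/g(r)\to\rho$ as $r\to\infty$.

\begin{theorem}\label{T2}
Let $g$ be a growth function of order $\rho\in(1,\infty)$.
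\begin{enumerate}
\item[\rm(i)] $A_H$ has discrete spectrum with $\sum_n\frac1{g(|\lambda_n|)}<\infty$ if and only if
$\int\frac{d\nu(s)}{g(1/s)}<\infty$.
\item[\rm(ii)] $A_H$ has discrete spectrum with $n_H(r)=O(g(r))$ as $r\to\infty$ if and only if $m_H(r)=O(g(r))$.
The same holds with ``$=o(g(r))$'', or with ``$\asymp g(r)$'', on both sides.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\dim\E=1$ the right side of \eqref{nu} is $\int_a^b\Phi(\sqrt{MN})\,\frac{h_1}N\,dt$, and (i) becomes
\cite[Theorem~1.3]{RW}. In (ii), the function $m_H$ replaces the rearranged dyadic sequence of \cite{RW}.
\end{remark}

\subsubsection*{Discreteness of the spectrum}

Discreteness alone follows from much less than polynomial growth of $m_H$.

\begin{theorem}\label{T3}
Assume that $\tau_0:=\limsup_{r\to\infty}\frac1r\log^+m_H(r)$ is finite. Then $A_H$ is selfadjoint, $0\notin\sigma(A_H)$, and
the essential norm of $A_H^{-1}$ is at most $C\tau_0$, where $C$ is an absolute constant.
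In particular, the spectrum is discrete if $\log^+m_H(r)=o(r)$.
\end{theorem}

\subsubsection*{The distance to a nest algebra}

Theorems~\ref{T1} and \ref{T2} come from a general fact about operators.
A nest $\mathcal N$ is a totally ordered set of orthogonal projections on a separable Hilbert space which contains $0$ and $I$.
The algebra $\Alg\mathcal N$ consists of all bounded $A$ with $P^\perp AP=0$ for all $P\in\mathcal N$.
Arveson's formula \cite{Ar} says that the distance of $X$ to $\Alg\mathcal N$ in the operator norm is
$\sup_{P\in\mathcal N}\|P^\perp XP\|$. We ask for
\[
\dist_p(X,\Alg\mathcal N):=\inf\big\{\|X-A\|_p:A\in\Alg\mathcal N\big\},
\]
where $\|\cdot\|_p$ is the (quasi)norm of the Schatten class $\SI_p$.
For a finite chain $\F=\{0=P_0<\dots<P_n=I\}\subseteq\mathcal N$ set
\begin{equation}\label{Delta}
\Delta_p(X,\F)^p:=\sum_{k=1}^n\Big(\|P_k^\perp XP_k\|_p^p-\|P_k^\perp XP_{k-1}\|_p^p\Big),
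\end{equation}
with the value $\infty$ if one of the corners $P_k^\perp XP_k$ is not in $\SI_p$.

\begin{theorem}\label{T4}
For every $p_0>0$ there is a constant $C$ such that, for all $p\in[p_0,\infty)$, all nests $\mathcal N$, and all bounded operators $X$,
\[
\frac1C\sup_\F\Delta_p(X,\F)\leq\dist_p(X,\Alg\mathcal N)\leq C\sup_\F\Delta_p(X,\F).
\]
\end{theorem}

For a block matrix, $\Delta_p$ tends to Arveson's expression as $p\to\infty$. As $p\to0$, the sum \eqref{Delta} tends to
Woerdeman's expression for the minimal rank of $X-A$, see \cite{Wo}.
At $p=1$, where triangular truncation is unbounded, the theorem decides which triangular arrays can be completed to an operator
of trace class.

\subsubsection*{Outline of the proofs}

\begin{enumerate}
\item Matsaev's theorem removes $h_3$ and leaves a Hardy operator $S$ with operator weights.
This is the idea of the Independence Theorem in \cite{RW}.
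\item For a finite block matrix $X$ we consider its Hankel operator $\Gamma$ on the triangular matrices, as in \cite{Po}, and
the spectral measure $\mu$ of $|\Gamma|$ at the identity matrix. We show that $\mu$ is distributed like the singular values
of the best completion of $X$. The moments of the corresponding measure for scalar Hankel operators are the conservation laws of
G\'erard and Grellier \cite{GG}. Our triangular cut-offs are modelled on the analytic cut-offs used for
interpolation of Hardy spaces, see \cite{Bo,Pi}.
\item To keep the constants bounded as $p\to\infty$, we combine Bernstein's inequality with a formula of Gohberg--Semencul type.
\item A regularised Hardy inequality, valid for all operator weights, gives Theorem~\ref{T3}. It also provides the a priori bound
needed to pass from $\mu$ to $\nu$.
\end{enumerate}

\subsubsection*{The thresholds}

Theorems~\ref{T1} and \ref{T2} do not extend to orders $\leq1$, where the answer depends on $h_3$ even for $\dim\E=1$, see \cite{RW,LRW}.
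Theorem~\ref{T3} gives a sufficient condition only. The following example, discussed in Section~7, shows that its growth rate is optimal.

\begin{example}\label{Ex}
\hfill
\begin{enumerate}
\item[(i)] The factor $p^2/(p-1)$ in Theorem~\ref{T1} has the correct order as $p\to1$ and as $p\to\infty$.
\item[(ii)] There is a Hamiltonian whose spectrum is not discrete, although $\log^+m_H(r)=O(r)$, every $\omega(t)$ has finite rank,
and $\|\omega(t)\|\to0$ as $t\to b$. In particular, the discreteness criterion $\omega(t)\to0$ of \cite{RW} fails in infinite dimension.
\end{enumerate}
\end{example}

\subsubsection*{Organisation of the manuscript}

Section~2 contains the reduction to a Hardy operator. Sections~3 and 4 treat block matrices and prove Theorem~\ref{T4}.
Theorem~\ref{T3} is proved in Section~5, and Theorems~\ref{T1} and \ref{T2} in Section~6.

\section{Reduction to a Hardy operator}

\subsection{Notation and tools}

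Constants $C$ may change from line to line. They never depend on a dimension, a nest, or the operators considered.
For a compact operator $X$ let $\sigma_X$ be the counting measure of its nonzero singular values $s_j(X)$.
We use the standard inequalities for singular values, H\"older's inequality, and the subadditivity of $\|\cdot\|_\delta^\delta$ for
$\delta\leq1$. We also use the following three facts.
\begin{itemize}
\item[$\triangleright$] \emph{Matsaev's theorem} \cite[Chapter~III]{GK}. For $1<p<\infty$, the projections onto the block upper triangular
and onto the strictly block lower triangular part have norm at most $\kappa_p:=Cp^2/(p-1)$ in $\SI_p$, for every finite chain.
\item[$\triangleright$] \emph{Interpolation.} Define $r(\theta)$ by $1/r(\theta)=1/2-\theta/p$. Let $T\geq0$ be an operator on a matrix algebra
with the Hilbert--Schmidt norm, and let $0<\theta\leq m<p/2$. Stein's interpolation theorem, applied to $T^{m\zeta}$, gives
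\begin{equation}\label{int}
\|T^m\|_{\SI_{r(m)}\to\SI_2}\leq K^m\quad\Longrightarrow\quad\|T^\theta\|_{\SI_{r(\theta)}\to\SI_2}\leq K^\theta .
\end{equation}
\item[$\triangleright$] Let $r>2$, and suppose that for each $x>0$ we are given $X_x$ with $\|X_x\|\leq x$. Since
$\sum_j(s_j(X)-x)_+^2\leq\|X-X_x\|_2^2$, integration gives
\begin{equation}\label{layer}
\|X\|_r^r\leq\frac{r(r-1)(r-2)}2\int_0^\infty\|X-X_x\|_2^2\,x^{r-3}\,dx .
\end{equation}
\end{itemize}
We fix an even smooth function $\chi$ with $\one_{[-1,1]}\leq\chi\leq\one_{[-2,2]}$.

Let $0<q\leq p<\infty$. A continuous increasing function $\Phi$ on $[0,\infty)$ is \emph{of class $(q,p)$ with constant $K$} if
\[
K^{-1}x^q\leq\Phi(xs)/\Phi(s)\leq Kx^p,\qquad x\geq1,\ s>0 .
\]
An example, with $K=1$, is $\varphi_{q,p}(s):=\min\{s^q,s^p\}$.

\begin{lemma}\label{mod}
Let $\Phi$ be of class $(q,p)$ with constant $K$, and let $0<q'<q$ and $p'>p$. If two positive measures on $(0,\infty)$ satisfy
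$\mu_1(\lambda,\infty)\leq\int\varphi_{q',p'}(s/\lambda)\,d\mu_2(s)$ for all $\lambda>0$, then
$\int\Phi\,d\mu_1\leq C\int\Phi\,d\mu_2$, where $C$ depends only on $K$ and the exponents.
\end{lemma}
\begin{proof}
Multiply by $\Phi(\lambda)/\lambda$ and integrate. Both $\int_0^s\Phi(\lambda)\frac{d\lambda}\lambda$ and
$\int_0^\infty\varphi_{q',p'}(s/\lambda)\Phi(\lambda)\frac{d\lambda}\lambda$ are comparable to $\Phi(s)$.
\end{proof}

\subsection{Independence of the off-diagonal entry}

For $f\in L^2(a,b;\E)$ vanishing near $b$ put
\[
(Sf)(t):=h_2(t)^{\frac12}\int_t^bh_1^{\frac12}f,\qquad\text{so that}\qquad
(S^*f)(t)=h_1(t)^{\frac12}\int_a^th_2^{\frac12}f .
\]
The corner $\one_{(a,t)}S\one_{(t,b)}$ is bounded, with norm $\|\omega(t)\|$.

Fix an increasing sequence of finite sets $\Pi_n\subseteq(a,b)$ with dense union. A bounded operator $Y$ is a \emph{completion} of $S$ if
$\one_{(a,t)}(Y-S)\one_{(t,b)}=0$ for all $t\in\bigcup_n\Pi_n$.
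Let $\PP_nX:=\sum\one_DX\one_{D'}$, where the sum runs over all pairs of components of $(a,b)\setminus\Pi_n$ with $D$ to the left of $D'$.
On $\SI_2$ the maps $\PP_n$ converge strongly to the map $\PP$ which multiplies kernels by $\one_{t<s}$.
By Matsaev's theorem and density they converge strongly on $\SI_p$ for $2\leq p<\infty$, and the limit satisfies
$\|\PP X\|_p\leq\kappa_p\|X\|_p$ for all $1<p<\infty$.

\begin{lemma}\label{ind}
There are contractions $U_1,U_2\colon L^2(a,b;\E)\to L^2(H)$ such that
\begin{equation}\label{BS}
B_H=-(U_2SU_1^*+U_1S^*U_2^*)
\end{equation}
on the functions vanishing near $b$. If $B_H$ is bounded, then $-U_2^*B_HU_1$ is a completion of $S$.
If $Y$ is a completion of $S$ and $Y\in\SI_p$ for some $p<\infty$, then $S=\PP Y$.
\end{lemma}
\begin{proof}
By means of $f\mapsto u=H^{\frac12}f$, identify $L^2(H)$ with the space of all $u\in L^2(a,b;\E\oplus\E)$ such that
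$u(t)\in\overline{\ran H(t)}$ a.e. Let $\iota_1,\iota_2\colon\E\to\E\oplus\E$ be the coordinate embeddings, and take the polar decompositions
$H(t)^{\frac12}\iota_j=U_j(t)h_j(t)^{\frac12}$. Let $U_j$ be multiplication by $U_j(t)$. The pairs defining $A_H$ satisfy
\[
y_1(t)=-\int_a^th_2^{\frac12}U_2^*u,\qquad y_2(t)=-\int_t^bh_1^{\frac12}U_1^*u,
\]
and $H^{\frac12}y=U_1h_1^{\frac12}y_1+U_2h_2^{\frac12}y_2$. This is \eqref{BS}.
The second assertion follows from $U_j^*U_jh_j^{\frac12}=h_j^{\frac12}$ and $\one_{(a,t)}S^*\one_{(t,b)}=0$.
For the third, let $u,v$ vanish near $b$. Then $(\PP_nYu,v)=(\PP_nSu,v)\to(Su,v)$ by dominated convergence.
\end{proof}

\section{Completions of block matrices}

In this section the Hilbert space has finite dimension, and a chain $\F=\{0=P_0<\dots<P_n=I\}$ is fixed. Write $E_k:=P_k-P_{k-1}$.
Matrices form a Hilbert space with $\langle x,y\rangle=\tr y^*x$. Let $\A:=\Alg\F$ be the algebra of block upper triangular matrices,
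and let $P_+$ and $P_-$ be the orthogonal projections onto $\A$ and $\A^\perp$.
We write $Y\equiv X$ if $Y-X\in\A$. This relation is preserved under multiplication by elements of $\A$.

Fix a matrix $X$, with corners $X_k:=P_k^\perp XP_k$. Define
\[
\Gamma\colon\A\to\A^\perp,\quad\Gamma h:=P_-(Xh)=\sum_kX_khE_k,\qquad Q:=\Gamma^*\Gamma,\qquad\Lambda:=\Gamma P_++\Gamma^*P_- .
\]
Here $\Gamma^*f=P_+(X^*f)$. The operator $\Lambda$ is selfadjoint, and $\|\Lambda\|\leq\|X\|$.
Let $\mu$ be the spectral measure of $|\Gamma|$ at the vector $I$, that is,
\[
\int\Phi\,d\mu=\langle\Phi(|\Lambda|)I,I\rangle=\sum_k\tr\big[\Phi(|X_k|)E_k\big].
\]
These objects do not change when $X$ is replaced by $Y\equiv X$. Finally, let $v_j:=\Lambda^jI$. These matrices lie alternately in $\A$ and $\A^\perp$.

\begin{lemma}\label{mom}
For $0<p<\infty$, the number $\Delta_p(X,\F)^p$ lies between $\int s^pd\mu$ and $\frac p2\int s^pd\mu$.
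\end{lemma}
\begin{proof}
Let $Z=X_k$, $E=E_k$, $D=Z(I-E)=P_k^\perp XP_{k-1}$, and first let $p\geq2$. Jensen's trace inequality gives
$\|D\|_p^p\leq\tr[|Z|^p(I-E)]$, so $\|Z\|_p^p-\|D\|_p^p\geq\tr[|Z|^pE]$. Convexity of $T\mapsto\tr T^{p/2}$ for $T\geq0$ on $\ran Z$ gives
\[
\|Z\|_p^p-\|D\|_p^p\leq\tfrac p2\tr\big[(ZZ^*)^{\frac p2-1}(ZZ^*-DD^*)\big]=\tfrac p2\tr[|Z|^pE].
\]
For $p\leq2$ both inequalities are reversed. Now sum over $k$.
\end{proof}

\subsection{Two families of triangular contractions}

For $w\in\mathbb R$ put
\[
\alpha(w):=(1+w^2Q)^{-1}I,\qquad\beta(w):=w\Gamma\alpha(w),\qquad\gamma(w):=\sum_kE_k\alpha(w)E_k .
\]
Then $0<\gamma\leq I$ and $(1-iw\Lambda)^{-1}I=\alpha+i\beta$.
The next identity is a matrix version of the relation $|a|^2+|b|^2=1$ from $SU(2)$ nonlinear Fourier analysis, compare \cite{AMT}.

\begin{lemma}\label{ab}
We have $\alpha^*\alpha+\beta^*\beta=\gamma$. In particular, $\|\alpha(w)\|\leq1$ and $\|\beta(w)\|\leq1$.
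\end{lemma}
\begin{proof}
For $h\in\A$ we have $P_-(\beta h)=w\Gamma(\alpha h)$. Hence
\[
\tr[(\alpha^*\alpha+\beta^*\beta)h]=\langle\alpha h,\alpha\rangle+w^2\langle\Gamma(\alpha h),\Gamma\alpha\rangle
=\langle\alpha h,I\rangle=\tr[\gamma h].
\]
A selfadjoint matrix which is orthogonal to $\A$ is zero.
\end{proof}

\begin{lemma}\label{chol}
For every matrix $Y$ there is $g\in\A$ with $\|g\|\leq1$, $\|Yg\|\leq1$, and
\[
\|I-g\|_2^2+\|Yg\|_2^2\leq\log\det(I+Y^*Y).
\]
The same holds with $\A^*$ in place of $\A$.
\end{lemma}
\begin{proof}
Choose an orthonormal basis adapted to $\F$. Cholesky factorisation gives an upper (or lower) triangular $g$ with positive diagonal and
$g^*(I+Y^*Y)g=I$. The left side of the inequality equals $2\sum_j(1-g_{jj})$, which is at most $-2\sum_j\log g_{jj}=\log\det(I+Y^*Y)$.
\end{proof}

\subsection{Lower bounds for all completions}

\begin{lemma}\label{hold}
If $p\geq2$ and $Y\equiv X$, then $(\int s^pd\mu)^{1/p}\leq C\|Y\|_p$ with an absolute constant $C$.
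\end{lemma}
\begin{proof}
Let $\|Y\|_p=1$, and write $p/2=m+\theta$ with $m\in\mathbb N$ and $0\leq\theta<1$.
Each $v_j$ equals $P_-(Yv_{j-1})$ or $P_+(Y^*v_{j-1})$, and $\kappa_{p/j}\leq Cp/j$ for $j\leq m$. Hence
\[
\|v_m\|_{p/m}\leq(Cp)^m/m!\leq C^m .
\]
We have $\int s^pd\mu=\||\Lambda|^\theta v_m\|_2^2$, so we may assume that $\theta>0$.
The norm of $|\Lambda|\colon\SI_{r(1)}\to\SI_2$ is at most $2\kappa_{r(1)}\leq C/\theta$.
Since $r(\theta)=p/m$, we obtain from \eqref{int} that $\||\Lambda|^\theta v_m\|_2\leq(C/\theta)^\theta C^m\leq C^p$.
\end{proof}

\begin{proposition}\label{low}
Let $0<q<p<\infty$ and $Y\equiv X$. Then
\[
\mu(\lambda,\infty)\leq C_{q,p}\int\varphi_{q,p}(s/\lambda)\,d\sigma_Y(s),\qquad\lambda>0 .
\]
\end{proposition}
\begin{proof}
By scaling we may take $\lambda=1$. Split the Schmidt series as $Y=Y_0+Y_1$, where $Y_0$ contains the singular values larger than $1$.
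Correspondingly $\Lambda=\Lambda_0+\Lambda_1$ with $\|\Lambda_1\|\leq1$. Put
\[
L:=\log\det(I+Y_0^*Y_0),\qquad R:=(1-iw\Lambda)^{-1},\qquad R_1:=(1-iw\Lambda_1)^{-1}.
\]
By Lemma~\ref{ab}, $R_1I=\alpha_1+i\beta_1$ with contractions $\alpha_1\in\A$ and $\beta_1\in\A^\perp$.
Lemma~\ref{chol} provides $g\in\A$ for $Y_0$ and $g'\in\A^*$ for $Y_0^*$. Let $x:=g\alpha_1+ig'\beta_1$ and $x':=R_1I-x$.
Since $g\alpha_1\in\A$ and $g'\beta_1\in\A^\perp$, we have $\|\Lambda_0x\|_2\leq2\sqrt L$. Also $\|x'\|_2\leq2\sqrt L$. Now
\[
RI-R_1I=iwR\Lambda_0(x+x')=iwR\Lambda_0x+(R-1)x'-iwR\Lambda_1x',
\]
and $R$ and $R-1$ are contractions. Therefore $\|RI-R_1I\|_2\leq(2+4|w|)\sqrt L$.

Take an integer $m\geq p/2$ and put $\psi(s):=\prod_{l=1}^m\frac{-ils}{1-ils}$. By partial fractions, $\psi-1$ is a linear combination of the
functions $(1-ils)^{-1}$. Moreover $|\psi(s)|\leq m!|s|^m$ for all real $s$, and $|\psi(s)|^2\geq2^{-m}$ for $|s|\geq1$.
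With Lemma~\ref{hold} applied to $Y_1$ we get
\[
\mu(1,\infty)\leq2^m\|\psi(\Lambda)I\|_2^2\leq C_m\big(\|\psi(\Lambda_1)I\|_2^2+L\big)\leq C_m\big(\|Y_1\|_{2m}^{2m}+L\big).
\]
The right side is at most $C_{q,p}(\|Y_1\|_p^p+\|Y_0\|_q^q)$.
\end{proof}

\subsection{Construction of a good completion}

\begin{proposition}\label{up}
Let $0<q<p<\infty$. There is a matrix $Y\equiv X$ such that, for all $\lambda>0$,
\[
\sigma_Y(\lambda,\infty)\leq C_{q,p}\,G(\lambda),\qquad\text{where }G(\lambda):=\int\varphi_{q,p}(s/\lambda)\,d\mu(s).
\]
\end{proposition}
\begin{proof}
Choose an integer $m\geq p/4$ with $\delta:=2/m<\min\{q,1\}$. In this proof constants depend on $q$ and $p$.

\emph{Step 1: Cut-offs.} For $\lambda>0$ let
\[
u:=\Big(\prod_{l=1}^m\frac{lQ}{\lambda^2+lQ}\Big)I\in\A .
\]
Then $\|u\|_2^2\leq CG(\lambda)$. The matrix $I-u$ is a linear combination, with fixed coefficients, of $\alpha(\sqrt l/\lambda)$, $l=1,\dots,m$.
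By Lemma~\ref{ab}, the operator norms satisfy $\|u\|\leq C$ and $\|\Gamma(I-u)\|\leq C\lambda$. Form the matrix products
\[
e(\lambda):=u^m,\qquad B(\lambda):=\big[\Gamma(I-u)\big]\,(I+u+\dots+u^{m-1}).
\]
Then, with some $C_1\geq1$,
\begin{equation}\label{cut}
X\equiv B(\lambda)+Xe(\lambda),\quad\|B(\lambda)\|\leq C\lambda,\quad\|e(\lambda)\|\leq C_1,\quad\|e(\lambda)\|_\delta^\delta\leq CG(\lambda).
\end{equation}

\emph{Step 2: A completion for each level.} Choose $K\geq2$ with $C_1^\delta K^{\delta-q}\leq\frac12$. For $j\in\mathbb Z$ let $e_j,B_j,G_j$ be the
values of $e,B,G$ at $K^j$. We have $G_{j+l}\leq K^{-ql}G_j$ for $l\geq0$, and hence
\[
\|e_{j+l}\cdots e_j\|_\delta^\delta\leq CC_1^{l\delta}K^{-ql}G_j\leq C2^{-l}K^{-l\delta}G_j .
\]
Substituting \eqref{cut} into itself at the successive levels gives $X\equiv B_j+A_j$, where
\[
A_j:=\sum_{l\geq0}B_{j+l+1}\,e_{j+l}\cdots e_j,\qquad\|A_j\|_\delta^\delta\leq CK^{j\delta}G_j .
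\]

\emph{Step 3: Joining the levels.} We have $D:=B_{j+1}-B_j\equiv A_j-A_{j+1}=:A$. Apply Lemma~\ref{chol} to $K^{-j}A$.
The resulting $g\in\A$ satisfies $\|Ag\|\leq K^j$ and $\|I-g\|_2^2\leq C\|K^{-j}A\|_\delta^\delta\leq CG_j$.
Put $e':=(I-g)^m$. Then $\|e'\|\leq2^m$, $\|e'\|_\delta^\delta\leq CG_j$, and $I-e'=g\sum_{l<m}(I-g)^l$.
Consequently $V_j:=A(I-e')+De'$ satisfies
\[
V_j\equiv B_{j+1}-B_j,\qquad\|V_j\|\leq CK^j,\qquad\|V_j\|_\delta^\delta\leq CK^{j\delta}G_j .
\]
Thus $Y:=\sum_{j\in\mathbb Z}V_j$ converges. We have $Y\equiv X$, because $B_{-j}\to0$ and $A_j\to0$ as $j\to\infty$. For every $j$,
\[
\Big\|\sum_{i<j}V_i\Big\|\leq C_2K^j,\qquad\Big\|\sum_{i\geq j}V_i\Big\|_\delta^\delta\leq CK^{j\delta}G_j .
\]
Hence $\sigma_Y((C_2+1)K^j,\infty)\leq CG_j$. Since $G(\lambda/x)\leq x^pG(\lambda)$ for $x\geq1$, the assertion follows.
\end{proof}

Propositions~\ref{low} and \ref{up}, combined with Lemma~\ref{mod}, give the main result of this section.

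\begin{theorem}\label{fin}
Let $0<q\leq p<\infty$, and let $\Phi$ be of class $(q,p)$ with constant $K$. Then
\[
\inf_{Y\equiv X}\tr\Phi(|Y|)\asymp\int\Phi\,d\mu ,
\]
with constants depending only on $q$, $p$ and $K$.\qed
\end{theorem}

\section{The distance formula}

We keep the setting of Section~3. It remains to control the constants for large $p$.

The \emph{dual problem} is obtained by replacing $X$ with $X^*$ and the chain with $(P_{n-k}^\perp)_{k=0}^n$.
This does not change $\Delta_p(X,\F)$. Let $\tilde\beta$ and $\tilde\gamma$ be the matrices $\beta$ and $\gamma$ of the dual problem. Explicitly,
\[
\tilde\beta E_k=wX_{k-1}^*\tilde G_{k-1}E_k,\qquad\tilde\gamma E_k=E_k\tilde G_{k-1}E_k,\qquad
\tilde G_k:=(I+w^2X_kX_k^*)^{-1}P_k^\perp .
\]

\begin{lemma}\label{GS}
For every matrix $h$ and every $w\in\mathbb R$,
\[
(1+w^2Q)^{-1}P_+h=\alpha\gamma^{-1}P_+(\alpha^*h)+\tilde\beta\tilde\gamma^{-1}P_+(\tilde\beta^*h).
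\]
\end{lemma}
\begin{proof}
Let $G_k:=(I+w^2X_k^*X_k)^{-1}P_k$. Then $\alpha E_k=G_kE_k$, and the left side equals $\sum_kG_khE_k$.
With $D:=P_k^\perp XP_{k-1}$ put
\[
G':=(I+w^2D^*D)^{-1}P_{k-1},\qquad\tilde G':=(I+w^2DD^*)^{-1}P_k^\perp .
\]
The Schur complement formula for the inverse of a compression gives
\[
G_k-G'=G_kE_k\gamma^{-1}E_kG_k,\qquad\tilde G_{k-1}-\tilde G'=\tilde G_{k-1}E_k\tilde\gamma^{-1}E_k\tilde G_{k-1}.
\]
Moreover,
\[
G_{k-1}=P_{k-1}-w^2X_{k-1}^*\tilde G_{k-1}X_{k-1},\qquad G'=P_{k-1}-w^2X_{k-1}^*\tilde G'X_{k-1}.
\]
Hence $G_k-G_{k-1}=\alpha\gamma^{-1}E_k\alpha^*+\tilde\beta\tilde\gamma^{-1}E_k\tilde\beta^*$. Summation yields
$G_k=\alpha\gamma^{-1}P_k\alpha^*+\tilde\beta\tilde\gamma^{-1}P_k\tilde\beta^*$, and it remains to note that $\sum_kP_kxE_k=P_+x$.
\end{proof}

\begin{lemma}\label{bern}
Assume that $\int s^pd\mu\leq1$ and $1\leq j<p/2$. Then $\|v_j\|_{p/j}\leq C(2p)^j/j!$ with an absolute constant $C$.
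\end{lemma}
\begin{proof}
The function $F(w):=(1-iw\Lambda)^{-1}I=\int_0^\infty e^{-t}e^{iwt\Lambda}I\,dt$ satisfies $\|F(w)\|\leq2$ on $\mathbb R$, by Lemma~\ref{ab}.
Write $\chi(x)=\int\hat\chi(u)e^{iux}du$, and for $\tau>0$ put
\[
F_\tau(w):=\int\hat\chi(u)F(w+u/\tau)\,du=\int_0^\infty e^{-t}\chi(t\Lambda/\tau)e^{iwt\Lambda}I\,dt .
\]
This is an entire function of exponential type at most $2\tau$, bounded on $\mathbb R$ by $c_1:=2\|\hat\chi\|_{L^1}\geq1$.
Bernstein's inequality gives $\|F_\tau^{(j)}(0)\|\leq c_1(2\tau)^j$. On the other hand, by the Cauchy--Schwarz inequality,
\[
\|F^{(j)}(0)-F_\tau^{(j)}(0)\|_2^2\leq\int_0^\infty e^{-t}\int_{st>\tau}(st)^{2j}\,d\mu(s)\,dt .
\]
Apply \eqref{layer} to $F^{(j)}(0)=i^jj!\,v_j$, with $r=p/j$ and $x=c_1(2\tau)^j$. This gives
\[
\|j!\,v_j\|_r^r\leq\frac{r(r-1)}2(c_12^j)^{r-2}\int_0^\infty t^pe^{-t}dt\int s^pd\mu\leq r^2(c_12^j)^rp^p .
\]
Take the $r$-th root.
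\end{proof}

\begin{proposition}\label{large}
For $p\geq8$ we have $\dist_p(X,\A)\leq C\Delta_p(X,\F)$ with an absolute constant $C$.
\end{proposition}
\begin{proof}
We may assume that $\Delta_p(X,\F)=1$. By Lemma~\ref{mom}, $\int s^pd\mu\leq1$, and the same holds for the dual problem.
Fix an even integer $m$ with $p/8\leq m\leq p/4$.

\emph{Step 1: Taylor coefficients.} For a matrix power series $F=\sum_jF_jw^j$ put
\[
[F]:=\sum_{j=0}^m2^{-j}\|F_j\|_{p/j},
\]
where $\|\cdot\|_{p/0}$ is the operator norm. By H\"older's inequality $[\,\cdot\,]$ is submultiplicative.
The nonzero Taylor coefficients of $\alpha$ and $\beta$ are $\pm v_j$, so Lemma~\ref{bern} gives $[\alpha],[\beta]\leq Ce^p$.
The coefficient of $w^{2l}$ in $\gamma$ is $\pm\sum_kE_k|X_k|^{2l}E_k$. For $2\leq2l\leq m$, Jensen's trace inequality shows that
\[
\Big\|\sum_kE_k|X_k|^{2l}E_k\Big\|_{p/2l}^{p/2l}\leq\sum_k\tr\big[|X_k|^pE_k\big]\leq1 .
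\]
Hence $[\gamma-I]\leq\frac13$ and $[\gamma^{-1}]\leq\frac32$. The same bounds hold for $\tilde\beta$ and $\tilde\gamma^{-1}$.

\emph{Step 2: The Hankel operator.} Compare the coefficients of $w^m$ in Lemma~\ref{GS}, measuring $h$ in $\SI_{r(m)}$.
On the right side $P_+$ is applied in the classes $\SI_{r(m-j)}$, $0\leq j\leq m$. Their indices lie in $[2,4]$. We obtain
\[
2^{-m}\|Q^{m/2}P_+h\|_2\leq Ce^{2p}\|h\|_{r(m)}\leq Ce^{16m}\|h\|_{r(m)} .
\]
Now \eqref{int}, applied to $T=|\Gamma|P_+$, yields
\begin{equation}\label{hank}
\|\Gamma h\|_2\leq C\|h\|_r,\qquad h\in\A,\quad r:=r(1).
\end{equation}

\emph{Step 3: Duality.} Let $p'$ be the conjugate exponent, so that $1/p'=1/2+1/r$.
The distance $\dist_p(X,\A)$ is the supremum of $|\langle X,Z\rangle|$ over all $Z\in\A^\perp$ with $\|Z\|_{p'}<1$.
Given such $Z$, choose $\varepsilon>0$ so that $W:=|Z|+\varepsilon I$ has $\|W\|_{p'}\leq1$.
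By Cholesky factorisation there is an invertible $h\in\A$ with $hh^*=W^{2p'/r}$. Then $f:=Z(h^*)^{-1}\in\A^\perp$, and
\[
\|h\|_r\leq1,\qquad\|f\|_2^2\leq\tr W^{2-2p'/r}=\tr W^{p'}\leq1 .
\]
By \eqref{hank}, $|\langle X,Z\rangle|=|\langle Xh,f\rangle|=|\langle\Gamma h,f\rangle|\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
For matrices we have $\dist_p(X,\Alg\F)\asymp\Delta_p(X,\F)$, uniformly in $p\geq p_0$.
Indeed, for $p\leq8$ this follows from Theorem~\ref{fin} and Lemma~\ref{mom}, since $s^p$ is of class $(p_0,8)$ with constant $1$.
For $p\geq8$ it follows from Lemmas~\ref{mom} and \ref{hold} and Proposition~\ref{large}.

In general, fix $\F$ and choose finite rank orthogonal projections $\pi_l$ which commute with $\F$ and tend strongly to $I$.
If the corners of $X$ lie in $\SI_p$, then $\Delta_p(\pi_lX\pi_l,\F)\to\Delta_p(X,\F)$.
Applying the matrix case to $\pi_l(X-A)\pi_l$, where $A\in\Alg\mathcal N$, gives the first inequality.

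Conversely, let $\Delta:=\sup_\F\Delta_p(X,\F)<\infty$. The matrix case provides $Y_l$ with $Y_l-\pi_lX\pi_l\in\Alg\F$ and
$\limsup_l\|Y_l\|_p\leq C\Delta$. For every $p>0$ the function $\|\cdot\|_p$ is lower semicontinuous in the weak operator topology,
because it is the supremum of its values on finite compressions. So a weak cluster point $Y_\F$ of $(Y_l)$ satisfies
$X-Y_\F\in\Alg\F$ and $\|Y_\F\|_p\leq C\Delta$. A weak cluster point $Y$ of the net $(Y_\F)$ then satisfies $X-Y\in\Alg\mathcal N$ and
$\|Y\|_p\leq C\Delta$.
\end{proof}

\section{Discreteness of the spectrum}

We return to canonical systems. The following Hardy inequality requires no Muckenhoupt condition on the weights.
Its proof is a completion of squares for a Riccati equation.

\begin{lemma}\label{hardy}
Let $f\in L^2(a,b;\E)$ and $y(t):=\int_a^th_2^{\frac12}f$. Then, for all $w\in\mathbb R$,
\[
w^2\int_a^b\big\|h_1^{\frac12}(I+w^2MN)^{-1}y\big\|^2\,dt\leq\|f\|^2 .
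\]
\end{lemma}
\begin{proof}
Put $R:=(I+w^2MN)^{-1}$ and
\[
G:=w^2NR=w^2N^{\frac12}\big(I+w^2N^{\frac12}MN^{\frac12}\big)^{-1}N^{\frac12}\geq0 .
\]
The functions $M$ and $N$ are locally absolutely continuous in norm, and have the strong derivatives $h_2$ and $-h_1$ almost everywhere.
Using $I-w^2NRM=R^*$ we find $G'=-w^2R^*h_1R-Gh_2G$. Therefore
\[
(Gy,y)'=-w^2\|h_1^{\frac12}Ry\|^2-\|f(t)-h_2^{\frac12}Gy\|^2+\|f(t)\|^2 .
\]
Integrate over $(a,c)$, use $y(a)=0$ and $G\geq0$, and let $c\to b$.
\end{proof}

\begin{proposition}\label{apr}
There is an absolute constant $c_0\geq1$ with the following properties.
\begin{enumerate}
\item[\rm(i)] Let $\tau>0$ and $\int e^{-\tau/s}d\nu(s)<\infty$. Then $\nu$ has bounded support, and $S=S'+S''$ with
\[
\|S'\|\leq c_0\tau,\qquad\|S''\|_2^2\leq2\int s^2e^{-\tau/s}\,d\nu(s)<\infty .
\]
\item[\rm(ii)] For $p>2$ we have $\|S\|_p\leq c_0\,p\,I_p^{1/p}$.
\end{enumerate}
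\end{proposition}
\begin{proof}
The polar decomposition of $f\mapsto y(t)$ has the form $y(t)=M(t)^{\frac12}W_tf$ with contractions $W_t$. For a bounded Borel function $\psi$ put
\[
(T_\psi f)(t):=h_1(t)^{\frac12}M(t)^{\frac12}\psi(\omega(t))W_tf .
\]
Thus $T_1=S^*$. Since $(I+w^2MN)^{-1}M^{\frac12}=M^{\frac12}(I+w^2\omega^2)^{-1}$, Lemma~\ref{hardy} says that $\|T_\psi\|\leq1$ for
$\psi(s)=w/(1+w^2s^2)$. If $\psi(0)=0$, then $\|T_\psi\|_2^2\leq\int s^2|\psi(s)|^2d\nu(s)$ by \eqref{nu}.

Write $x\chi(x)=\int k(w)\sin(wx)\,dw$ with a Schwartz function $k$, and let $c_0:=\max\{1,\|k\|_{L^1}\}$. The function
\[
\eta(s):=\int_0^\infty te^{-t}\chi(st/\tau)\,dt=\tau\int k(w)\frac{w/\tau}{1+(w/\tau)^2s^2}\,dw
\]
then satisfies $\|T_\eta\|\leq c_0\tau$. For $\psi:=1-\eta$ we have $\psi(0)=0$ and $0\leq\psi(s)\leq(1+\tau/s)e^{-\tau/s}$, whence
$\psi(s)^2\leq2e^{-\tau/s}$. As $S^*=T_\eta+T_\psi$, assertion (i) will follow once we know that $\|\omega(t)\|$ is bounded.

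Let $f$ be supported in $(a,t_0)$ with $\|f\|\leq1$. For $t\geq t_0$ the vector $y(t)$ is constant, so
\[
u(t):=\|\omega(t)W_tf\|^2=(N(t)y(t_0),y(t_0))=\int_t^b\|(T_1f)(x)\|^2dx .
\]
Splitting $T_1=T_\eta+T_\psi$ gives
\[
u(t)\leq2c_0^2\tau^2+2\int_t^b\zeta(x)u(x)\,dx,\qquad\zeta:=\Big\|h_1^{\frac12}M^{\frac12}\frac{\psi(\omega)}\omega\Big\|_2^2 .
\]
Here $\int_a^b\zeta=\int\psi^2d\nu<\infty$, and $u$ is bounded. Gronwall's lemma yields $u(t_0)\leq2c_0^2\tau^2\exp(2\int\psi^2d\nu)$.
The supremum of $u(t_0)$ over all admissible $f$ is $\|\omega(t_0)\|^2$. This proves (i).

If $I_p<\infty$, then (i) applies for every $\tau>0$. Now \eqref{layer} with $x=c_0\tau$ gives
$\|S\|_p^p\leq c_0^{p-2}I_p\int_0^\infty t^pe^{-t}dt\leq(c_0p)^pI_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
For $\tau>\tau_0$ we have $\int e^{-\tau/s}d\nu(s)=\tau\int_0^\infty e^{-\tau r}m_H(r)\,dr<\infty$.
By Proposition~\ref{apr}(i), $S$ is bounded and its essential norm is at most $c_0\tau_0$.
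By \eqref{BS}, $B_H$ is bounded and selfadjoint, and its essential norm is at most $2c_0\tau_0$.
\end{proof}

\section{Summability and limit superior conditions}

Let $\F_n$ be the chain consisting of $0$, $I$, and the projections $\one_{(t,b)}$, $t\in\Pi_n$. For this chain $P_-=\PP_n$.
Choose finite rank orthogonal projections $\pi_n$ which commute with $\F_n$ and tend strongly to $I$.
Let $\mu_n$ be the measure which Section~3 associates with the block matrix $\pi_nS\pi_n$ on $\ran\pi_n$.

\begin{lemma}\label{lim}
Let $j\geq3$ be odd, and assume that $S\in\SI_{2j}$. Then $s^{2j}d\mu_n\to s^{2j}d\nu$ weakly, as finite measures on $[0,\|S\|]$.
\end{lemma}
\begin{proof}
All these measures are supported in $[0,\|S\|]$, where the polynomials in $s^4$ are dense in the continuous functions.
So it suffices to show that $\int s^{2i}d\mu_n\to\int s^{2i}d\nu<\infty$ for every odd $i=2l+1\geq j$.

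For $X\in\SI_{2i}$ define $V_0(X):=I$ and, for $k<i$,
\[
V_{k+1}(X):=\begin{cases}\PP(XV_k(X)),&k\text{ even},\\ (1-\PP)(X^*V_k(X)),&k\text{ odd}.\end{cases}
\]
By H\"older's inequality and Matsaev's theorem, $V_k$ maps $\SI_{2i}$ continuously into $\SI_{2i/k}$.
The same recursion with $\PP_n$ and $\pi_nS\pi_n$ produces the matrices $v_k$ of Section~3.
Since $\pi_nS\pi_n\to S$ in $\SI_{2i}$ and $\PP_n\to\PP$ strongly on each $\SI_{2i/k}$, we obtain
\[
\int s^{2i}d\mu_n\to\|V_i(S)\|_2^2 .
\]

To compute this limit, let $\pi$ be a finite rank orthogonal projection on $\E$, and let $c<b$. The operator $\hat S:=S\pi\one_{(a,c)}$ is
Hilbert--Schmidt. Put $\xi:=h_1^{\frac12}\pi\one_{(a,c)}$ and $\hat N(s):=\int_s^b\xi\xi^*$.
Composing kernels, one finds by induction that $V_{2k+1}(\hat S)$ and $V_{2k+2}(\hat S)$ have the kernels
\[
\one_{t<s}\,h_2(t)^{\frac12}\big(\hat N(s)M(s)\big)^k\xi(s)\quad\text{and}\quad
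\one_{t>s}\,\xi(t)^*M(s)\big(\hat N(s)M(s)\big)^k\xi(s).
\]
Let $\pi\uparrow I$ and $c\uparrow b$ along a sequence. Then $\hat S\to S$ in $\SI_{2i}$, so a subsequence of the kernels of $V_i(\hat S)$ converges
a.e.\ to the kernel of $V_i(S)$. Also $\hat N(s)\to N(s)$ strongly. Hence $V_i(S)$ has the kernel
$\one_{t<s}h_2(t)^{\frac12}(N(s)M(s))^lh_1(s)^{\frac12}$, and
\[
\|V_i(S)\|_2^2=\int_a^b\big\|M^{\frac12}(NM)^lh_1^{\frac12}\big\|_2^2\,ds
=\int_a^b\big\|\omega^{2l}M^{\frac12}h_1^{\frac12}\big\|_2^2\,ds=\int s^{2i}d\nu .\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $1<q\leq p<\infty$, and let $\Phi$ be of class $(q,p)$ with constant $K$. Then $B_H$ is compact with $\tr\Phi(|B_H|)<\infty$ if and only if
$\int\Phi\,d\nu<\infty$. The two quantities are comparable, with constants depending only on $q$, $p$ and $K$.
\end{theorem}
\begin{proof}
Let $j$ be the smallest odd integer with $j\geq3$ and $2j\geq p$.

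Assume that $B_H$ is compact and $\tr\Phi(|B_H|)<\infty$. Then $B_H\in\SI_{2j}$. By Lemma~\ref{ind}, $Y:=-U_2^*B_HU_1$ is a completion of $S$, and
$S=\PP Y\in\SI_{2j}$. We have $\pi_nY\pi_n\equiv\pi_nS\pi_n$ with respect to $\F_n$. Lemma~\ref{lim} and Theorem~\ref{fin} give
\begin{equation}\label{nec}
\int\Phi\,d\nu\leq\liminf_{n\to\infty}\int\Phi\,d\mu_n\leq C\tr\Phi(|Y|)\leq C\tr\Phi(|B_H|).
\end{equation}

Conversely, assume that $\int\Phi\,d\nu<\infty$. By Proposition~\ref{apr}(i) the support of $\nu$ is bounded. Hence $I_{2j}<\infty$, and
$S\in\SI_{2j}$ by Proposition~\ref{apr}(ii). Let $\varphi:=\varphi_{1/2,\,2j+1}$. Proposition~\ref{up} provides $Y_n\equiv\pi_nS\pi_n$ with
\[
\sigma_{Y_n}(\lambda,\infty)\leq C\int\varphi(s/\lambda)\,d\mu_n(s),\qquad\lambda>0 .
\]
The function $\varphi(s/\lambda)/s^{2j}$ extends continuously to $s=0$. So Lemma~\ref{lim} shows that the integral on the right tends to
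$\int\varphi(s/\lambda)\,d\nu(s)$. It is also $O(\lambda^{-2j})$ uniformly in $n$, so the sequence $(Y_n)$ is bounded.
Let $Y$ be the weak limit of a subsequence. Then $Y$ is a completion of $S$.
Each singular value is weakly lower semicontinuous, so $Y$ is compact and
$\sigma_Y(\lambda,\infty)\leq C\int\varphi(s/\lambda)\,d\nu(s)$. By Lemma~\ref{mod},
\begin{equation}\label{suf}
\tr\Phi(|Y|)\leq C\int\Phi\,d\nu .
\end{equation}
Lemma~\ref{ind} now gives $S=\PP Y$. Fix $q'\in(1,q)$ and $p'>p$. Split the Schmidt series of $Y$ at the level $\lambda$, and apply Matsaev's theorem
in $\SI_{q'}$ to the upper part and in $\SI_{p'}$ to the lower part. Together with \eqref{BS} this gives
\[
\sigma_{B_H}(\lambda,\infty)\leq2\sigma_S(\lambda/2,\infty)\leq C\int\varphi_{q',p'}(s/\lambda)\,d\sigma_Y(s).
\]
Another application of Lemma~\ref{mod} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
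The equivalence is Theorem~\ref{main} for $\Phi(s)=s^p$, so we only have to follow the constants.
For $p\leq4$ this function is of class $(1,4)$ with constant $1$, and $j=3$. Hence the constants in \eqref{nec} and \eqref{suf} are absolute, and
$\|B_H\|_p\leq2\|S\|_p\leq2\kappa_p\|Y\|_p$.
For $p>4$, the lower bound follows by using Lemma~\ref{hold} in place of Theorem~\ref{fin} in \eqref{nec}.
The upper bound follows from \eqref{BS} and Proposition~\ref{apr}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Choose $1<q<q'<\rho<p'<p$. Each of the conditions on $\nu$ implies $m_H=O(g)$. In that case $\nu$ has bounded support, by Proposition~\ref{apr}(i).

For (i), put $\Phi(s):=1/g(1/s)$ for $s\leq1$ and $\Phi(s):=s^\rho/g(1)$ for $s>1$. This function is of class $(q',p')$.
Changing it on $(1,\infty)$ to $1/g(1/s)$ does not affect the convergence of the sum or of the integral. So Theorem~\ref{main} applies.

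For (ii), apply Theorem~\ref{main} to $\Phi(s)=\varphi_{q,p}(rs)$. The constants do not depend on $r$, and
$\Phi(s)\asymp\int_{1/(rs)}^\infty\varphi_{q,p}(1/x)\frac{dx}x$. Thus
\begin{equation}\label{count}
n_H(r)\leq C\int_0^\infty\min\{x^{-q},x^{-p}\}\,m_H(rx)\,\frac{dx}x ,
\end{equation}
and finiteness of the integral implies that the spectrum is discrete. If the spectrum is discrete, then \eqref{count} also holds with $n_H$ and $m_H$
interchanged.

Suppose that $m_H=O(g)$. Since $m_H$ vanishes near $0$, there is a number $C_H$ with
\[
m_H(rx)/g(r)\leq C_H\max\{x^{q'},x^{p'}\},\qquad r\geq1,\ x>0 .
\]
Hence \eqref{count} gives $n_H=O(g)$. If $m_H=o(g)$, dominated convergence gives $n_H=o(g)$. The converse implications are proved in the same way.

Finally, suppose that both functions are $O(g)$ and that $n_H\asymp g$. Choose $L$ so large that the set $x\notin[1/L,L]$ contributes at most
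$\frac12n_H(r)$ to the right side of \eqref{count} for large $r$. Then $g(r)=O(m_H(Lr))$, and so $m_H\asymp g$. Again the converse is symmetric.
\end{proof}

\section{Discussion of Example~\ref{Ex}}

For $\E=\mathbb C$ and $H=I$ on $[0,1)$, the eigenvalues are $\pi(k+\frac12)$, $k\in\mathbb Z$. As $p\to1$ we have $\|B_H\|_p\asymp1/(p-1)$, while
$I_p=\int_0^1t^{p/2}(1-t)^{p/2-1}dt$ stays bounded.

Next let $\E=\mathbb C^n$ and $Y:=\big((i-k+\frac12)^{-1}\big)_{i,k=1}^n$. By Hilbert's inequality $\|Y\|\leq\pi$. On $[0,2n)$ put $h_3:=0$ and,
for $k=1,\dots,n$,
\[
(h_1,h_2):=\begin{cases}(0,\ e_ke_k^*)&\text{on }[2k-2,2k-1),\\ (Y^*e_ke_k^*Y,\ 0)&\text{on }[2k-1,2k).\end{cases}
\]
If $x_k$ is the integral of $(f,e_k)$ over $[2k-2,2k-1)$, then $\|(S^*f)(t)\|=|\sum_{k\leq i}Y_{ik}x_k|$ on $[2i-1,2i)$.
So $S$ has the same nonzero singular values as the lower triangular part of $Y$, including the diagonal.
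Testing on a constant vector gives $\|S\|\geq\log n$. Since $h_3=0$, the operator $B_H$ has the singular values of $S$, each repeated twice.
On the other hand, $M\leq I$ and $N\leq Y^*Y$. Thus
\begin{equation}\label{hil}
\|\omega(t)\|\leq\pi,\qquad\int s^2d\nu\leq\|S\|_2^2\leq\pi^2n .
\end{equation}
For $p=\log n\geq2$ we get $I_p^{1/p}\leq\pi e$ and $\|B_H\|_p\geq p$. This completes the proof of (i).

For (ii), use this construction with $n=n_j:=2^{2^j}$ and with $Y/\log n_j$ in place of $Y$. Put the resulting Hamiltonians on consecutive intervals,
and let the $j$-th one act on the $j$-th summand of $\E:=\bigoplus_j\mathbb C^{n_j}$.
Then $S$ is an orthogonal sum of infinitely many operators of norm at least $1$, so $B_H$ is not compact.
On the $j$-th interval $\omega(t)$ has finite rank and $\|\omega(t)\|\leq\pi/\log n_j$. Finally, by \eqref{hil},
\[
m_H(r)\leq\sum_{\log n_j<\pi r}\pi^2r^2n_j\leq Cr^2e^{\pi r}.
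\]

\end{document}
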